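\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\large\bf Sharp conditions for parabolicity of the multifractal
spectrum at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Wave functions at the Anderson transition are multifractal (see \cite{EM}
for a review). For a normalized eigenfunction $\Psi$ in a cube of side $L$
and dimension $d\ge2$, the moments of the intensity scale as
\begin{equation}
\langle|\Psi({\bf r})|^{2q}\rangle\sim L^{-dq+\Delta_q},
\label{mom}
\end{equation}
with $\Delta_0=\Delta_1=0$.\footnote{The sign of $\Delta_q$ is that of
\cite{Sus} and is opposite to that of \cite{EM}. The operator representing
$|\Psi|^{2q}$ has scaling dimension $-\Delta_q$.} The spectrum is called
parabolic if
\begin{equation}
\Delta_q=\chi\,q(q-1).
\label{par}
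\end{equation}
We assume throughout that $\Delta_q$ is real-analytic on an open interval
$J\supset[0,1]$. All indices and their sums are taken in $J$, and
parabolicity refers to $J$. Singular points outside $J$ are allowed.

When the distances $r_{ij}=|{\bf r}_i-{\bf r}_j|$ lie between the atomic
scale $a$ and $L$, the three-point correlator has the scaling form
\begin{equation}
\Big\langle\prod_{i=1}^3|\Psi({\bf r}_i)|^{2q_i}\Big\rangle
\propto K({\bf r}_1,{\bf r}_2,{\bf r}_3).
\label{cor}
\end{equation}
The function $K$ is positive and invariant under translations, rotations
and relabeling of the pairs $({\bf r}_i,q_i)$. By the algebra of
multifractality \cite{EM,FIKC}, it is homogeneous of degree $-\sigma$ and
behaves as $r_{ij}^{-\alpha_{ij}}$ when two points merge, where
\begin{equation}
\begin{aligned}
\sigma&=\Delta_{q_1+q_2+q_3}-\Delta_{q_1}-\Delta_{q_2}-\Delta_{q_3},\\
\alpha_{ij}&=\Delta_{q_i+q_j}-\Delta_{q_i}-\Delta_{q_j}.
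\end{aligned}
\label{sig}
\end{equation}
The deviation from (\ref{par}) is measured by
\begin{equation}
\delta=\sigma-\alpha_{12}-\alpha_{13}-\alpha_{23}.
\label{del}
\end{equation}

Suslov \cite{Sus} observed that the product form
$K\propto\prod r_{ij}^{-\alpha_{ij}}$ gives $\delta=0$ and hence
(\ref{par}). He supported this form by arguing that other terms would
require improbable relations between exponents. Later work replaced it by
conformal invariance together with a restriction on the operator product
expansion (OPE). For $d=2$, Bondesan, Wieczorek and Zirnbauer \cite{BWZ}
obtained (\ref{par}) from the Vafa--Lewellen constraint \cite{Vafa,Lew}
for a single Virasoro block, and this was extended to generalized
multifractality in \cite{KCGM}. Padayasi and Gruzberg \cite{PG} obtained
(\ref{par}) in any $d$ from conformal invariance, a single twist family in
the OPE, and an ansatz for the dependence on the second cross-ratio. They
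inferred that conformal invariance is probably lost at Anderson
transitions. This inference has been contested \cite{MSZ}.

Here we determine how rich the OPE can be before parabolicity is lost. We
first derive a sum rule for $\delta$. It gives statement (A), which removes
both conformal invariance and the ansatz from the result of \cite{PG}.
Statements (B) and (C) go beyond one product, one block and one family.
Counterexamples then show that the conditions are sharp. As in the earlier
work, the properties of the OPE are hypotheses, which we do not derive from
a microscopic Hamiltonian.
\vspace{2mm}

We begin with equal indices $q_1=q_2=q_3=q$. Then $\alpha_{ij}=\alpha$, and
(\ref{del}) becomes
\begin{equation}
\delta_q=\sigma-3\alpha=\Delta_{3q}-3\Delta_{2q}+3\Delta_q.
\label{dq}
\end{equation}
The term $q^k$ of the Taylor series of $\Delta_q$ enters $\delta_q$ with
the factor $3^k-3\cdot2^k+3$. This vanishes for $k=1,2$ and is positive for
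$k\ge3$. Thus $\delta_q\equiv0$ is equivalent to (\ref{par}).

Place the points on a line at $0,x,1$ with $0<x<1$. Let $R=1-x/2$ be the
distance from the midpoint of the first two to the third, and put
$y=x/2R=x/(2-x)$. The OPE of the first two operators gives
\begin{equation}
\begin{gathered}
K(x)=x^{-\alpha}R^{\alpha-\sigma}F(y),\\
F(y)=\sum_{k\ge0}c_k\,y^{\tau_k}.
\end{gathered}
\label{ope}
\end{equation}
Here $\tau_0=0$, $c_0>0$, the $c_k$ are real, and $\tau_k>0$ is the amount
by which the dimension of the $k$th operator exceeds that of the leading
one. The natural domain of (\ref{ope}) is $y<1$, where a sphere around the
midpoint separates the pair from the third point. In unitary conformal
theories convergence there is a theorem \cite{PRER}. We assume less: the
series converges absolutely to $F$ for $y<y_0$, with some
\begin{equation}
1/\sqrt3<y_0\le1.
\label{y0}
\end{equation}

Continue (\ref{ope}), with principal branches, to $x=\frac12+it$. Since
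\[
|y|^2=\frac{1/4+t^2}{9/4+t^2}\le\frac13
\quad\text{for}\quad 0\le t\le\frac{\sqrt3}{2},
\]
$K$ is holomorphic near this whole segment. A rotation by $\pi$ gives
$K(x)=K(1-x)$, so the Taylor series of $K$ at $x=\frac12$ has real
coefficients and only even powers. Hence $K$ is real for small $t$, and by
analyticity it is real on the whole segment. At the endpoint,
\begin{equation}
x=e^{i\pi/3},\quad R=\tfrac{\sqrt3}{2}\,e^{-i\pi/6},\quad
y=\tfrac{i}{\sqrt3}.
\label{end}
\end{equation}
The phase of $x^{-\alpha}R^{\alpha-\sigma}$ is there
$-\pi\alpha/3+\pi(\sigma-\alpha)/6=\pi\delta_q/6$. Therefore
\begin{equation}
{\rm Im}\,\big[e^{i\pi\delta_q/6}F(i/\sqrt3)\big]=0,
\label{im}
\end{equation}
which is the sum rule\footnote{Eq.~(\ref{im}) uses only the analyticity of
$F$ along the image of the segment. It remains valid if the OPE contains
logarithms or complex exponents. The point $e^{i\pi/3}$ is fixed by cyclic
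permutations of the three operators. The analogous elliptic point has been
used in the modular bootstrap \cite{Gli}.}
\begin{equation}
\sum_kc_k\,3^{-\tau_k/2}
\sin\Big(\frac{\pi\tau_k}{2}+\frac{\pi\delta_q}{6}\Big)=0.
\label{sum}
\end{equation}
If $F(i/\sqrt3)\ne0$, it determines $\delta_q$ modulo 6 and implies
\begin{equation}
\Big|\sin\frac{\pi\delta_q}{6}\Big|\le
\frac{\sum_k|c_k|\,3^{-\tau_k/2}\,|\sin(\pi\tau_k/2)|}{|F(i/\sqrt3)|}.
\label{bound}
\end{equation}
Operators whose $\tau_k$ is an even integer drop out of the numerator. If
all the others have $\tau_k\ge\tau_*$, the numerator is at most
$(\sqrt3\,y)^{-\tau_*}\sum_k|c_k|y^{\tau_k}$ for any $y$ between $1/\sqrt3$
and $y_0$. Thus non-parabolicity is controlled by the operators with
anomalous gaps, with weights that fall exponentially in the gap.

Now let all $\tau_k$ be even integers. Then $F$ is holomorphic for
$|y|<y_0$ and real on the imaginary axis. Let $m\ge0$ be the order of its
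zero at $i/\sqrt3$. Near this point $F\approx C\,[(y-i/\sqrt3)/i]^m$ with
real $C\neq0$. At the endpoint (\ref{end}) we have
$dy/dx=\frac23e^{i\pi/3}$, so that along the segment
\[
K\approx C'e^{i\pi(\delta_q+2m)/6}\,(t-\sqrt3/2)^m
\]
with real $C'\ne0$. Since $K$ is real, $\delta_q+2m$ is a multiple of 6.
The function $\delta_q$ is analytic and $\delta_0=0$. If it takes integer
values on an interval, or on a sequence of distinct points tending to zero,
it vanishes identically. We have proved:
\vspace{1mm}

\noindent{\bf(A)} {\it If the expansion {\rm(\ref{ope})} converges as in
{\rm(\ref{y0})} and all $\tau_k$ are even integers, then $\delta_q$ is an
even integer. If this holds on an interval of $q$, or on a sequence of
distinct $q$ tending to zero, the spectrum is parabolic.}
\vspace{1mm}

Only identical operators on a line have been used. A conformal four-point
function with one point sent to infinity is a special case of $K$. A single
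twist family gives even $\tau_k$, because identical operators produce only
even spins. The usual domain of convergence of the block expansion
\cite{PRER,HR} contains the disc $|y|<1$. With this convergence, (A)
contains the result of \cite{PG}.
\vspace{2mm}

We turn to arbitrary indices and triangles. Introduce a complex coordinate
in the plane of the triangle and put the points at $z_1=0$, $z_2=z$,
$z_3=1$. We write $K(z,\bar z)$ for the correlator and $K(z,w)$ for its
analytic continuation, in which $\bar z$ is replaced by an independent
variable.

The product form of \cite{Sus} can now be derived. For a pair $(ij)$ with
third point $l$, put
\[
y_l=\frac{z_j-z_i}{2z_l-z_i-z_j},\qquad
R_l=\Big|z_l-\frac{z_i+z_j}{2}\Big|.
\]
Suppose that for each pair $K$ equals
$r_{ij}^{-\alpha_{ij}}R_l^{\alpha_{ij}-\sigma}$ times a power series in
$y_l,\bar y_l$, convergent when both variables have modulus below $y_0$.
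Suppose also that $\delta=0$, as follows from (A). Then
$H=K\prod r_{ij}^{\alpha_{ij}}$ is a function on the Riemann sphere of $z$.
The three discs $D_l=\{|y_l|<y_0\}$ cover this sphere, because
$|y_l|=r_{ij}/2R_l$ and the medians obey
$\sum R_l^2=\frac34\sum r_{ij}^2$. The series define $H(z,w)$
holomorphically on each $D_l\times D_l$. They agree on the overlaps, since
these are connected and the series agree at $w=\bar z$. For a M\"obius map
$\gamma$ close to the identity, $H(z,\gamma z)$ is holomorphic on the whole
sphere and hence constant. The constant is the same as for the identity,
since $\gamma$ has a fixed point. The graphs of these maps fill a
neighborhood of $w=z$, so $H$ is constant.

To go beyond one family, we say that the pair $(12)$ has $N$ twist families
if near $z=0$
\begin{equation}
K=\sum_k\sum_{m=0}^{m_k-1}|z|^{2h_k}\,(\ln|z|)^m f_{km}(z,\bar z),
\label{fam}
\end{equation}
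where the $f_{km}$ are convergent power series and $N=\sum_km_k$. Each
family collects operators whose twists (dimension minus spin) differ by
even integers, and there may be infinitely many of them. Logarithmic
partners count as separate families. The other pairs are treated by
relabeling.

In (B) and (C) we make two standing assumptions, for all
$(q_1,q_2,q_3)$ in a cube $I^3$ with $I$ an open interval. First, each pair
has finitely many families. Second, the OPE is local: the exponents of the
pair $(ij)$ belong to a finite or countable list of continuous functions
$h_k(q_i,q_j)$, which do not involve the third index. Nothing else about
these functions needs to be known.

The following observation eliminates them. Suppose that at each point of
$I^3$ there is a relation
\begin{equation}
\frac{n\sigma}{2}+\sum_{p=1}^n\big(h^{12}_p+h^{13}_p+h^{23}_p\big)
\in\mathbb Z,
\label{rel}
\end{equation}
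where $n\ge1$ and each $h^{ij}_p$ is one of the $h_k(q_i,q_j)$. There are
countably many choices of $n$, of the labels $k$ and of the integer. Each
choice defines a closed subset of $I^3$. By Baire's theorem one of them
holds on an open box. Take a finite difference in each of $q_1,q_2,q_3$
within this box. This annihilates every term except
$\Delta_{q_1+q_2+q_3}$, so the third differences of $\Delta_q$ vanish on an
interval. By analyticity $\Delta'''_q=0$ on $J$. Hence {\it {\rm(\ref{rel})}
implies {\rm(\ref{par})}}.

Suppose first that $K$ depends only on the distances, which is automatic
for $d\ge3$, and that it extends to an entire function of the three
variables $s_{ij}=\ln r_{ij}^2$. This means that on every sheet it is
singular only where some $r_{ij}$ is zero or infinite. Let $S_{ij}$ be the
shift $s_{ij}\to s_{ij}+2\pi i$. The $f_{km}$ can be taken symmetric in
$z,\bar z$, and are then analytic in $r_{12}^2/r_{13}^2$ and
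$r_{23}^2/r_{13}^2$. Thus (\ref{fam}) represents $K$ on a domain
${\rm Re}(s_{12}-s_{13})<-C$, $|s_{23}-s_{13}|<\varepsilon$. It shows that
$P_{12}(S_{12})K=0$ there, and hence everywhere, with
\begin{equation}
P_{12}(S)=\prod_k\big(S-e^{2\pi ih_k}\big)^{m_k}.
\label{pol}
\end{equation}
The same holds for the other two pairs. The shifts commute, so they
generate from $K$ a finite-dimensional space, in which they have a common
eigenvector. Its eigenvalues have the form $e^{2\pi ih^{ij}}$. Homogeneity
gives $S_{12}S_{13}S_{23}=e^{-i\pi\sigma}$, and we obtain (\ref{rel}) with
$n=1$. This proves:
\vspace{1mm}

\noindent{\bf(B)} {\it In any $d\ge2$, and for any finite number of
families, the spectrum is parabolic if $K$ is an entire function of the
$\ln r_{ij}$. In particular, this holds if $K$ is any finite sum of
products of powers and logarithms of the $r_{ij}$.}
\vspace{2mm}

For $d=2$ one can continue in $z$ at fixed $w$. Let $K$ be real-analytic on
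$X=\mathbb C\setminus\{0,1\}$. Denote by $T_0,T_1,T_\infty$ the
continuations along positive loops around the three punctures, chosen so
that $T_0T_1T_\infty=1$. Near $z=\infty$ the correlator is $|z|^{-\sigma}$
times an expansion (\ref{fam}) in $1/z$ for the pair $(13)$. Suppose that
we have a nonzero space $V$ of germs of holomorphic functions, invariant
under the three continuations, on which
\begin{equation}
P_{12}(T_0)=P_{23}(T_1)=P_{13}(e^{-i\pi\sigma}T_\infty)=0.
\label{mon}
\end{equation}
If $V$ has an invariant subspace of finite dimension $n\ge1$, then
$\det T_0\det T_1\det T_\infty=1$ on this subspace, and this is
(\ref{rel}).\footnote{The determinant argument is that of Vafa \cite{Vafa}
and Anderson and Moore \cite{AM} for rational conformal theories. See
\cite{Rib} for related constraints on spins. What we add is the elimination
of the unknown exponents from (\ref{rel}), and the case of two families
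with infinitely many blocks.} We construct such a subspace in two cases.

In the first case, $K$ is on some open set a finite sum
\begin{equation}
K=\sum_{p=1}^nu_p(z)\,v_p(\bar z)
\label{rank}
\end{equation}
with holomorphic $u_p,v_p$. Any finite sum of Virasoro blocks, logarithmic
or not, has this form. Near each point $z_0\in X$, the function $K(z,w)$ is
holomorphic on a product of discs around $(z_0,\bar z_0)$. Let $V(z_0)$ be
the span of the functions $K(\cdot,w)$ there. It has dimension at most $n$
exactly when all determinants $\det K(z_i,w_j)$ of order $n+1$ vanish. By
the identity theorem this property is unaffected by shrinking the discs.
Therefore the spaces $V(z_0)$ have the same finite dimension throughout $X$
and coincide on overlapping discs. Their elements can be continued along
every path, and $V(z_0)$ is invariant under loops. Near each puncture it is
spanned by expansions of the form (\ref{fam}), which gives (\ref{mon}).

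In the second case, each pair has at most two families, and $K(z,w)$
extends holomorphically to $\tilde X\times\tilde X$, where $\tilde X$ is
the universal cover of $X$. This is the domain of the elliptic
representation of Virasoro blocks \cite{Zam}, in which block expansions of
unitary theories converge \cite{MSDZ}. Let $V$ be the span of the germs of
$K(\cdot,w)$ at a base point, for all $w\in\tilde X$. Since $K(z,\bar z)$
is single-valued, moving $z$ along a loop and $w$ along its mirror image
restores $K(z,w)$. Continuation in $z$ alone therefore takes $K(\cdot,w)$
to some $K(\cdot,w')$, so $V$ is invariant. By (\ref{fam}),
$P_{12}(T_0)K(\cdot,w)=0$ for $w$ in an open subset of $\tilde X$, and
hence for all $w$. The same argument at the other punctures completes
(\ref{mon}).

The space $V$ may now be infinite-dimensional. However, each of $T_0$,
$T_1$ and $T_0T_1=T_\infty^{-1}$ obeys a quadratic equation with nonzero
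roots. Each inverse is thus a linear function of the operator itself, and
\[
(T_1-a_1)(T_0-a_0)\propto(T_0T_1)^{-1}\propto T_0T_1-a_2
\]
with nonzero factors of proportionality and some constants $a_i$. It
follows that $T_1T_0$ lies in the span of $1,T_0,T_1,T_0T_1$. This span is
then closed under multiplication. Applying it to any nonzero vector of $V$
gives an invariant subspace of dimension at most four. Together the two
cases give:
\vspace{1mm}

\noindent{\bf(C)} {\it For $d=2$ and real-analytic $K$, the spectrum is
parabolic if either {\rm(i)} $K$ has the form {\rm(\ref{rank})}, with any
finite $n$, or {\rm(ii)} each pair has at most two families and $K$ extends
to $\tilde X\times\tilde X$.}
\vspace{1mm}

The result of \cite{BWZ} is the case $n=1$ of (i). In (ii) the number of
blocks may be infinite.\footnote{The proofs of (A)--(C) also apply to a
vector index ${\bf q}$. In (A) one works along each ray through the origin,
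and after (\ref{rel}) one takes differences in arbitrary directions. The
spectrum is then a quadratic polynomial in ${\bf q}$, which extends the
generalized parabolicity of \cite{KCGM,PG} in the same way.}
\vspace{2mm}

We now show that these conditions are sharp. Let
$\ell(r_{12},r_{13},r_{23})$ be positive, symmetric and homogeneous of
degree one, with $\ell(0,r,r)=r$. For an {\it arbitrary} spectrum
$\Delta_q$, the function
\begin{equation}
K=\ell^{-\delta}\prod_{i<j}r_{ij}^{-\alpha_{ij}}
\label{ex}
\end{equation}
has the homogeneity and the merging behavior required by (\ref{sig}). We
give three choices $\ell_N$, $N=1,2,3$. For $\ell_N$ there are $N$
families, with exponents $-\alpha_{ij}/2+k/N$, $0\le k<N$, so the locality
assumption holds in each case.

For the first choice,
\begin{equation}
\ell_1^2=\tfrac12\big(r_{12}^2+r_{13}^2+r_{23}^2\big).
\end{equation}
This is a polynomial in $z,\bar z$ that does not vanish at $z=0$, so there
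is one family. On the line $\ell_1^2=R^2(1+3y^2)$, and for equal indices
\[
F=(1-y^2)^{-\alpha}(1+3y^2)^{-\delta_q/2}.
\]
All $\tau_k$ are even, and the series converges for $y<1/\sqrt3$. Thus (A)
fails for $y_0=1/\sqrt3$.

The second choice is the semiperimeter,
\begin{equation}
\ell_2=\tfrac12\,(r_{12}+r_{13}+r_{23}).
\end{equation}
In the radial variable of \cite{HR}, defined by $z=4\rho/(1+\rho)^2$, one
finds
\[
\ell_2=\frac{(1+|\rho|)^2}{|1+\rho|^2}.
\]
The even and odd parts of $(1+|\rho|)^{-2\delta}$ give two families. Their
series converge whenever $\rho$ and $\bar\rho$ have modulus below one,
which is the full domain guaranteed in a unitary conformal theory. Thus (A)
does not extend to two families, and the global analyticity in (B) and
(C,\,ii) cannot be replaced by this convergence. The example also checks
the sum rule. For equal indices
$F=(1-y^2)^{-\alpha}(1+y)^{-\delta_q}$, whose phase at $i/\sqrt3$ is
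$-\pi\delta_q/6$, as (\ref{im}) requires.

For the third choice, let $d\mu(t)\propto|t(1-t)|^{-4/3}d^2t$ be normalized
to unit mass, and put
\begin{equation}
\ln\ell_3=\int\ln|z_2-z_1-t(z_3-z_1)|\,d\mu(t).
\label{l3}
\end{equation}
The measure is invariant under $t\to1-t$, $t\to1/t$ and $t\to\bar t$. In
particular $\int\ln|t|\,d\mu=0$. It follows that $\ell_3$ is a symmetric
function of the distances with $\ell_3(0,r,r)=r$. For the points $0,z,1$,
the function $\ln\ell_3$ is continuous and obeys
\[
\partial_z\partial_{\bar z}\ln\ell_3=\kappa\,|g'(z)|^2,\quad
g(z)=\int_0^z\frac{dt}{[t(1-t)]^{2/3}},
\]
with a constant $\kappa>0$. On the simply connected surface $\tilde X$ we
therefore have
\begin{equation}
\ln\ell_3=\kappa\,|g(z)|^2+\phi(z)+\overline{\phi(z)}
\label{l3h}
\end{equation}
with holomorphic $g$ and $\phi$. Hence (\ref{ex}) extends to
$\tilde X\times\tilde X$. Near $z=0$, $g$ is $z^{1/3}$ times a holomorphic
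function. The harmonic part of (\ref{l3h}) is then single-valued and
bounded, so it is regular at the origin. Expanding $e^{-\delta\kappa|g|^2}$
and grouping the powers modulo 3 gives three families. The other pairs
follow by symmetry. Thus (C,\,ii) does not extend to three
families.\footnote{The function $-\ln\ell_3$ is the one found by Gamsa and
Cardy \cite{GC} for self-avoiding loops. It enters the four-point function
of the Brownian loop soup, which has a cosine spectrum and weights spaced
by $1/3$ \cite{CFGK}. By (C,\,ii), that theory has the smallest number of
families that a non-parabolic theory with this analyticity can have.}

Conformal invariance excludes none of these examples. Let
$\Delta_q=\Delta_{1-q}$, as at transitions in the Wigner--Dyson classes
\cite{MFME}, and put $q_4=1-q_1-q_2-q_3$. Then
\[
\delta=\sum_{i=1}^4\Delta_{q_i}-\sum_{j=2}^4\Delta_{q_1+q_j}
\]
is symmetric in all four indices, and
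$\sum_{j\ne i}\alpha_{ij}=-\delta-2\Delta_{q_i}$. Define
\begin{equation}
G=\ell(r_{12}r_{34},r_{13}r_{24},r_{14}r_{23})^{-\delta}
\prod_{i<j\le4}r_{ij}^{-\alpha_{ij}}.
\label{G}
\end{equation}
The arguments of $\ell$ are the sides of a triangle by Ptolemy's
inequality. A conformal map multiplies $r_{ij}$ by
$(\Omega_i\Omega_j)^{1/2}$, where $\Omega_i$ is the local scale factor. It
therefore multiplies $G$ by $\prod_i\Omega_i^{\Delta_{q_i}}$. So $G$ is a
fully crossing-symmetric four-point function of primaries with dimensions
$-\Delta_{q_i}$. Its leading fusion is Abelian, and it reduces to
(\ref{ex}) as ${\bf r}_4\to\infty$. We do not claim that it extends to a
complete conformal theory for every spectrum.
\vspace{2mm}

The second example is realized by a random field in every dimension. We use
a compound Poisson cascade \cite{BM,BaM}, with cells of random
tessellations as the pulses. Other cascades in $d>1$ are given in
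\cite{RV,FK}.

Cut space by an isotropic Poisson family of hyperplanes, such that a
segment of length $r$ is crossed $tr$ times on average. A finite set $S$ of
points lies in one cell with probability $e^{-t\ell(S)}$, where $t\ell(S)$
is the mean number of hyperplanes meeting its convex hull. For two points
$\ell(S)=r_{12}$. For three points $\ell(S)=\ell_2$, since a hyperplane
that meets a triangle almost surely crosses exactly two sides. Let
$\nu_t(dC)$ be the mean counting measure of the cells $C$, so that
$\nu_t\{C\supset S\}=e^{-t\ell(S)}$.

Take a Poisson set of triples $(t,C,u)$, with $1/L<t<1/a$ and $u=\pm1$, of
intensity $\frac\lambda2e^{-u/2}\,\nu_t(dC)\,dt/t$. Let $\varphi({\bf r})$
be the sum of $u$ over the triples with ${\bf r}\in C$, and put
$|\Psi|^2=L^{-d}e^{\varphi}$. The exponential formula for Poisson processes
gives
\[
\ln\big\langle e^{\sum q_i\varphi({\bf r}_i)}\big\rangle
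=\int_{1/L}^{1/a}\frac{dt}{t}\int\nu_t(dC)\,\Delta_{q(C)},
\]
where $q(C)$ is the sum of the $q_i$ with ${\bf r}_i\in C$ and
\begin{equation}
\Delta_q=\lambda\big[\cosh(q-\tfrac12)-\cosh\tfrac12\big].
\label{cosh}
\end{equation}
For each nonempty subset $S$ of the points define
$\delta_S=\sum_{S'\subset S}(-1)^{|S|-|S'|}\Delta_{q(S')}$. By inclusion
and exclusion,
\begin{equation}
\ln\big\langle e^{\sum q_i\varphi({\bf r}_i)}\big\rangle
=\sum_S\delta_S\int_{1/L}^{1/a}\frac{dt}{t}\,e^{-t\ell(S)}.
\label{all}
\end{equation}
For a single point the integral equals $\ln(L/a)$. This gives (\ref{mom}),
with $|\Psi|^2$ normalized on average. For $|S|\ge2$ and
$a\ll r_{ij}\ll L$, the integral is $\ln[L/\ell(S)]$ plus a constant, up to
terms that vanish in the limit. Since $\delta_{\{i,j\}}=\alpha_{ij}$ and
$\delta_{\{1,2,3\}}=\delta$, we recover (\ref{ex}) with $\ell=\ell_2$.

For any number of points, the indices in (\ref{all}) add exactly when
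points coincide. The correlator also factorizes, up to a bounded factor,
when the distances are of order $L$. This field therefore obeys the whole
algebra of multifractality and the symmetry $q\to1-q$, while (\ref{cosh})
is not parabolic. Those rules alone do not imply (\ref{par}). The check at
small $q_i$ in \cite{Sus} cannot detect this, because it stops at second
order and $\delta$ begins at third order.
\vspace{2mm}

These results bear on the nonlinear $\sigma$-model in $d=2+\epsilon$. For
the orthogonal class, Wegner's four-loop spectrum \cite{Weg,EM} is
\[
\Delta_q=q(q-1)\Big[\epsilon-\frac{\zeta(3)}{4}\,(q^2-q+1)\,\epsilon^4\Big]
+O(\epsilon^5),
\]
so that $\delta_q=3\zeta(3)\,q^3(1-3q)\,\epsilon^4+O(\epsilon^5)$. By (A),
its OPE cannot be a convergent series with even gaps. There is no reason to
expect even gaps, since operators with gradients have anomalous dimensions
in this model \cite{KLY}. The four-loop term thus implies neither a defect
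of the $\sigma$-model, as argued in \cite{Sus}, nor a loss of conformal
invariance. If the OPE converges, (\ref{sum}) relates this term to the
gradient operators. We have not evaluated that relation in the $\epsilon$
expansion.

Deviations from parabolicity have been reported in three dimensions
\cite{RVSR}, at two-dimensional metal--insulator transitions \cite{KGM},
and at the integer quantum Hall transition \cite{Obu,EMM}. In the last case
they have recently been attributed to finite-size effects \cite{MSZ}. Our
results do not decide whether a given deviation survives in the infinite
system, but they say what it would mean. In any dimension it excludes a
convergent OPE with one family, whether or not the critical point is
conformal. For $d=2$, a Virasoro-invariant theory with a local OPE would
need infinitely many blocks and, given the usual analyticity, at least
three families.

In conclusion, the departure from parabolicity is tied to the subleading
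operators by the exact sum rule (\ref{sum}). One convergent twist family
forces a parabolic spectrum in any dimension, and two families allow any
spectrum in the three-point correlator. With the stronger analyticity of
two-dimensional conformal theories, two families force a parabola and three
allow any spectrum.

\end{document}
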